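\documentclass[preprint,aip]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\rr}{\mathbf{r}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Geometric thermodynamics: doubly flat fluids and the interactions seen by the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which classical gases have a flat Ruppeiner metric. In two or more dimensions, with integrable pair and many-body forces, the metric at constant volume is flat at low density if and only if there are no interactions. The metric at constant particle number is flat if and only if the interaction is a pure hard core. For forces of van der Waals decay, the curvature at constant volume determines every virial coefficient. We also classify, with no microscopic or low-density assumption, all simple fluids for which both metrics are flat. The list includes an exactly solvable non-ideal lattice gas, so that even the vanishing of both curvatures does not characterize the ideal gas among general thermodynamic systems.
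\end{abstract}

\maketitle

\section{Introduction}

Thermodynamics describes matter without reference to its constituents. It is therefore natural to ask how much can be learned about those constituents from thermodynamic data alone.

The Riemannian approach of Weinhold \cite{Weinhold} and Ruppeiner \cite{Ruppeiner79} suggests an answer. The Hessian of the entropy defines a metric on the equilibrium states, and for the ideal gas this metric is flat. Ruppeiner proposed that its scalar curvature measures the microscopic interactions \cite{Ruppeiner79,Ruppeiner10}. We are concerned with the most basic part of this conjecture: that the curvature vanishes identically only when there are no interactions.

Garc\'ia-Ariza, Montesinos, and Torres del Castillo \cite{GMT} showed that flatness does not characterize the ideal gas. They found infinitely many flat systems with constant heat capacity, some of which have critical states. These systems are specified by their response functions, and no Hamiltonian is attached to them.

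The closest work to ours is that of Rodrigo and Vega \cite{RV}. They enlarged that family and stressed that a fluid has two curvatures, $R_V$ at constant volume and $R_N$ at constant particle number. Using the virial expansion of a monatomic gas, they observed that constant virial coefficients, like those of hard spheres, give $R_N=0$. They found that a particular inverse-power potential makes $R_V$ vanish to leading order in the density, and they conjectured that the virial coefficients can be chosen so that $R_V$ vanishes to all orders. Within the same expansion they singled out the ideal gas by the two conditions $R_V=R_N=0$, and proposed this as an extension of Ruppeiner's conjecture.

This leaves open which Hamiltonians have an exactly flat metric, and which systems have two flat metrics when no virial expansion is assumed. We answer the second question in general (Theorem \ref{thm:double}) and the first for classical gases (Theorem \ref{thm:flat}). It turns out that for classical gases the single condition $R_V=0$ already excludes all interactions. The all-orders solution conjectured by Rodrigo and Vega does exist, and we give it in closed form, but no classical gas with integrable forces has that equation of state. Finally, we pass from zero curvature to arbitrary curvature and show that $R_V$ determines the equation of state (Theorem \ref{thm:unique}).

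The plan is the following. Section \ref{sec:metrics} recalls the two metrics and their curvatures. Section \ref{sec:double} classifies the doubly flat systems, and Section \ref{sec:lattice} realizes one of them as a lattice gas. Sections \ref{sec:flat} and \ref{sec:unique} treat classical gases. Section \ref{sec:end} discusses the scope of the results.

\section{The Two Ruppeiner Metrics of a Simple Fluid}\label{sec:metrics}

This section fixes the notation. We set $k_B=1$, $\beta=1/T$, and $\rho=N/V$. A simple fluid is described by a smooth function $\phi(\beta,\rho)=\beta F/V$, where $F$ is the Helmholtz free energy. The subscripts $\beta$ and $\rho$ denote partial derivatives. The energy density is $u=\phi_\beta$, and the pressure is given by $\beta p=\rho\phi_\rho-\phi$. We consider only stable states, for which
\begin{equation}
\phi_{\beta\beta}<0<\phi_{\rho\rho}.\label{eq:stable}
\end{equation}

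The Hessian of $-S(U,V,N)$ is degenerate, but its restrictions to $V=1$ and to $N=1$ are Riemannian metrics \cite{GMT,RV}:
\begin{equation}
g_V=-\phi_{\beta\beta}(\ed\beta)^2+\phi_{\rho\rho}(\ed\rho)^2,\qquad g_N=\frac{g_V}{\rho}.
\end{equation}
They determine $\phi$ locally up to a linear combination of $1$, $\beta$, $\rho$, and $\beta\rho$. We call such a combination \emph{trivial}.

Define
\begin{equation}
x=u_\rho,\qquad y=u-\rho u_\rho,\qquad Y=-\phi_{\beta\beta}\phi_{\rho\rho},
\end{equation}
and write $\{f,g\}=f_\beta g_\rho-f_\rho g_\beta$. We take spheres to have positive curvature. The formula for the scalar curvature of a diagonal metric gives
\begin{equation}
R_V=-\frac1{\sqrt Y}\left[\partial_\beta\frac{x_\rho}{\sqrt Y}-\partial_\rho\frac{x_\beta}{\sqrt Y}\right]=\frac{\{Y,x\}}{2Y^2}.\label{eq:RV}
\end{equation}
The metric $g_N$ has the same form as $g_V$, with $(\rho,\phi)$ replaced by $(1/\rho,\phi/\rho)$. This replacement turns $x$ into $y$ and $Y$ into $\rho^2Y$. Hence
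\begin{equation}
R_N=-\frac{\{\rho^2Y,y\}}{2\rho^2Y^2}.\label{eq:RN}
\end{equation}
These expressions are a form of the known determinant formula for Hessian metrics \cite{JM}. The related fact that flatness amounts to a functional relation among the second derivatives of the potential is discussed by Liu \cite{Liu}.

\section{Doubly Flat Hydrostatic Systems}\label{sec:double}

We call a fluid \emph{doubly flat} if $R_V$ and $R_N$ both vanish identically. We will prove that such fluids can be listed explicitly. In the list, $k,l,m,n,\gamma,\beta_0,\rho_0$ are constants compatible with \eqref{eq:stable}, and $t=|\beta-\beta_0|>0$.

\begin{theorem}\label{thm:double}
A simple fluid is doubly flat if and only if, near each point of an open dense set of states and up to trivial terms, $\phi$ belongs to one of the following families.

\textup{(i)} $\phi=\rho[k\log\rho+\alpha(\beta)]$ or $\phi=-k\log\rho+\alpha(\beta)$, where $\alpha$ is any function with $\alpha''<0$.

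\textup{(ii)} $\phi$ is one of
\[
k\rho^mt^n,\qquad k\rho^me^{n\beta},\qquad \rho t(k\log\rho-l\log t),\qquad -t(k\log\rho+l\log t).
\]

\textup{(iii)} The states are parametrized by the angles $\theta_1,\theta_2,\theta_3$ of a triangle, with $\gamma\neq0$, $l\neq0$, and
\begin{equation}
\begin{aligned}
\rho&=\rho_0\left(\frac{\sin\theta_2}{\sin\theta_1}\right)^{\gamma},&
\ed\beta&=\frac{l\,\ed\theta_3}{\sin^\gamma\theta_3},\\
\phi_{\rho\rho}&=\frac k\rho\left(\frac{\sin\theta_1}{\sin\theta_3}\right)^{\gamma},\qquad&
\phi_{\beta\beta}&=-\frac{k\gamma^2\rho}{l^2}(\sin\theta_1\sin\theta_3)^\gamma.
\end{aligned}\label{eq:triangle}
\end{equation}
\end{theorem}

\begin{proof}
The states at which $u_{\rho\rho}\neq0$, together with those near which $u_{\rho\rho}$ vanishes identically, form an open dense set. We treat the two cases locally.

Suppose first that $u_{\rho\rho}\equiv0$. Then $\phi=\rho\alpha_1(\beta)+\alpha_2(\beta)+\psi(\rho)$, so that $x=\alpha_1'$ and $y=\alpha_2'$. By \eqref{eq:RV} and \eqref{eq:RN}, double flatness means
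\[
\alpha_1''\,Y_\rho=0,\qquad \alpha_2''\,(\rho^2Y)_\rho=0.
\]
Since $Y>0$, the derivatives $Y_\rho$ and $(\rho^2Y)_\rho$ never vanish together, and thus $\alpha_1''\alpha_2''=0$. By \eqref{eq:stable}, one of $\alpha_1'',\alpha_2''$ is locally nonzero, and the other is then identically zero. If $\alpha_2''=0$, the remaining condition says that $\rho\psi''$ is constant. If $\alpha_1''=0$, it says that $\rho^2\psi''$ is constant. This is family (i).

Suppose now that $u_{\rho\rho}\neq0$. Then $x_\rho$ and $y_\rho=-\rho x_\rho$ are nonzero. Double flatness therefore means that $\sqrt Y$ is a function of $x$ and $\rho\sqrt Y$ is a function of $y$. We may then introduce $\xi_1(x)$, $\xi_2(y)$, and $\xi_3$ by
\[
\ed\xi_1=\frac{\ed x}{\sqrt Y},\qquad \ed\xi_2=\frac{\ed y}{\rho\sqrt Y},\qquad \xi_1+\xi_2+\xi_3=0,
\]
and write $\sqrt Y=f_1(\xi_1)$ and $\rho\sqrt Y=f_2(\xi_2)$. Differentiating $u=\rho x+y$ gives $\rho\,\ed x+\ed y=u_\beta\,\ed\beta$, that is, $f_2\,\ed\xi_3=-u_\beta\,\ed\beta$. So $\xi_3$ is an increasing function of $\beta$ alone, and $\ed\xi_3=f_3(\xi_3)\,\ed\beta$ with $f_3>0$. Any two of the $\xi_i$ are local coordinates, and
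\begin{equation}
\rho=\frac{f_2}{f_1},\qquad \phi_{\beta\beta}=-f_2f_3,\qquad \phi_{\rho\rho}=\frac{f_1}{\rho f_3}.\label{eq:f}
\end{equation}

Let $a_i=f_i'/f_i$. The first equation in \eqref{eq:f} yields
\begin{equation}
(a_1+a_2)\,\ed\xi_1=-\frac{\ed\rho}{\rho}-a_2f_3\,\ed\beta.\label{eq:dxi}
\end{equation}
In particular $a_1+a_2\neq0$, and
\[
\partial_\beta\frac{f_1}{\rho f_3}=-\frac{f_1}{\rho}\left(\frac{a_1a_2}{a_1+a_2}+a_3\right),\qquad x_\rho=-\frac{f_1}{\rho(a_1+a_2)}.
\]
Both sides equal $\phi_{\beta\rho\rho}$. Therefore
\begin{equation}
a_1a_2+a_2a_3+a_3a_1=1.\label{eq:cot}
\end{equation}

Conversely, let positive functions $f_i$ satisfy \eqref{eq:cot} on an open part of the plane $\xi_1+\xi_2+\xi_3=0$. This forces $a_1+a_2\ne0$. Define $\rho=f_2/f_1$, $\ed\beta=\ed\xi_3/f_3$, $\ed x=f_1\ed\xi_1$, $\ed y=f_2\ed\xi_2$, and $u=\rho x+y$. Then $(\beta,\rho)$ are coordinates, $u_\rho=x$, and $u_\beta=-f_2f_3$. Equation \eqref{eq:cot} is the integrability condition for $\phi_\beta=u$ and $\phi_{\rho\rho}=f_1/(\rho f_3)$. The resulting fluid has $Y=f_1^2$ and $\rho^2Y=f_2^2$, so it is doubly flat.

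It remains to solve \eqref{eq:cot}. Write $a_i=\cot\theta_i(\xi_i)$ with $0<\theta_i<\pi$. The equation becomes $\sin(\theta_1+\theta_2+\theta_3)=0$, so the sum of the angles is identically $\pi$ or $2\pi$. Differentiating along the plane gives $\theta_1'(\xi_1)=\theta_2'(\xi_2)=\theta_3'(\xi_3)$. The common value is thus a constant $\kappa$.

If $\kappa\neq0$, then $f_i=k_i\sin^\gamma\theta_i$ with $\gamma=1/\kappa$ and constants $k_i>0$. Replacing the angles by their supplements if necessary, we make their sum $\pi$. Then \eqref{eq:f} is \eqref{eq:triangle}, with $\rho_0=k_2/k_1$, $k=k_1/k_3$, and $l=\pm\gamma/k_3$. Every member of (iii) arises in this way.

If $\kappa=0$, the $a_i$ are constant. Put $m=a_2/(a_1+a_2)$. Equations \eqref{eq:f}--\eqref{eq:cot} give
\[
\phi_{\rho\rho}\propto\rho^{m-2}e^{-\xi_3/(a_1+a_2)},\qquad \phi_{\beta\beta}=-\rho^2f_3^2\,\phi_{\rho\rho}.
\]
When $a_3=0$, $f_3$ is constant and $\phi_{\rho\rho}\propto\rho^{m-2}e^{n\beta}$, where $n=-f_3/(a_1+a_2)$ satisfies $n^2=f_3^2m(1-m)$. This is the second function in (ii). When $a_3\neq0$, we have $1/f_3=|a_3|t$ for some $\beta_0$, and $\phi_{\rho\rho}\propto\rho^{m-2}t^n$. Here $n=1/[a_3(a_1+a_2)]$ satisfies $a_3^2n(n-1)=m(1-m)$. Integration gives the first function in (ii) if $a_1a_2\neq0$, the third if $a_1=0$ (so $m=n=1$), and the fourth if $a_2=0$ (so $m=0$, $n=1$).

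Finally, every stable function in (ii) is doubly flat. For the first two, $Y\propto x^2$ and $\rho^2Y\propto y^2$. For the third, $Y$ is constant and $y\propto\rho$. For the fourth, $\rho^2Y$ is constant and $x\propto1/\rho$.
\end{proof}

Family (i) consists of the ideal gases with arbitrary heat capacity and their images under the exchange of $N$ and $V$. The flatness of the power laws in (ii) is an instance of an observation of \AA man, Bengtsson, and Pidokrajt \cite{ABP} on homogeneous potentials.

Family (iii) contains non-ideal systems with convergent virial expansions. Take $k=\rho_0=1$ and $\gamma=1/j$, with $j$ a positive integer. The laws of sines and cosines give
\begin{equation}
\beta p_\rho=\rho\phi_{\rho\rho}=\left(1-2\rho^j\cos\theta_3+\rho^{2j}\right)^{-1/(2j)},\label{eq:gegen}
\end{equation}
where $\theta_3$ depends only on the temperature. We show next that the case $j=1$ has a microscopic model.

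\section{Does double flatness rule out interactions?}\label{sec:lattice}

Consider a lattice gas on $V$ cells. Each cell has a site that holds at most one particle, with energy $\varepsilon_1$. It also has a column in which any number of particles can be stacked, each with energy $\varepsilon_2\neq\varepsilon_1$. The counting of states is that of one Fermi level and one Bose level per cell, so
\[
\beta p=\log(1+z_1)-\log(1-z_2),\qquad z_i=e^{\beta(\mu-\varepsilon_i)},\quad z_2<1.
\]

The mean occupations are $n_1=z_1/(1+z_1)$ and $n_2=z_2/(1-z_2)$. They are linear functions of $\rho=n_1+n_2$ and $u=\varepsilon_1n_1+\varepsilon_2n_2$. The entropy per cell is
\[
-n_1\log n_1-(1-n_1)\log(1-n_1)+(1+n_2)\log(1+n_2)-n_2\log n_2,
\]
and its negative Hessian is
\[
g_V=\frac{(\ed n_1)^2}{n_1(1-n_1)}+\frac{(\ed n_2)^2}{n_2(1+n_2)}.
\]
Put $n_1=\sin^2s_1$, $n_2=\sinh^2s_2$, and $\zeta=s_1+is_2$. Then $\rho=|\sin\zeta|^2$, and
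\begin{equation}
g_V=4|\ed\zeta|^2,\qquad g_N=4\left|\ed\log\tan\frac\zeta2\right|^2.
\end{equation}
Both metrics are flat at every temperature and density.

The gas is nevertheless not ideal. At fixed temperature, $\partial\rho/\partial(\beta\mu)=\rho(1+n_2-n_1)$. Let
\[
\tau=\frac{z_1-z_2}{z_1+z_2}=\tanh\frac{\beta(\varepsilon_2-\varepsilon_1)}2.
\]
Then $\rho\tau=n_1-n_2+2n_1n_2$, and hence
\[
\beta p_\rho=\frac1{1+n_2-n_1}=\frac1{\sqrt{1-2\tau\rho+\rho^2}}.
\]
This is \eqref{eq:gegen} with $j=1$. The coefficients of the virial series $\beta p=\sum_{n\ge1}B_n\rho^n$ are given by Legendre polynomials:
\begin{equation}
B_n=\frac{P_{n-1}(\tau)}{n}.
\end{equation}
The series converges for $\rho<1$. The coefficient $B_2=\tau/2$ never vanishes, and it has either sign according to the order of the two levels.

Thus $R_V=R_N=0$ is compatible with on-site exclusion and with a non-ideal, convergent virial series. This does not conflict with the calculation of Rodrigo and Vega \cite{RV}, which fixes the heat capacity per particle of the dilute gas at $3/2$. It shows that some assumption of that kind is indispensable.

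\section{Flat Classical Gases}\label{sec:flat}

We now consider identical classical particles in $\mathbb R^d$, and prove that here one curvature is enough. Let the constant $c>0$ be the heat capacity per particle in the absence of interactions. For Newtonian point particles $c=d/2$. The potential energy of $n$ particles is
\[
E_n(\rr_1,\dots,\rr_n)=\sum_{I\subset\{1,\dots,n\},\ |I|\ge2}W_{|I|}(\rr_I).
\]
Each $W_k$ is measurable, symmetric, translation invariant, and bounded below, and it may take the value $+\infty$. We call the gas \emph{admissible} if there are constants $C_k$ and an even integrable function $h:\mathbb R^d\to[0,1]$ such that
\begin{equation}
\min(1,|W_k|)\le C_k\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}h(\rr_i-\rr_j),\label{eq:adm}
\end{equation}
where $\mathcal T$ runs over the trees on $\{1,\dots,k\}$. For pair potentials this is the usual regularity condition \cite{Ruelle}. It also holds for all many-body potentials of finite range. No smoothness, isotropy, or sign is assumed. The \emph{hard core} of the gas is the family of sets $\{E_n=+\infty\}$, up to null sets.

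The Mayer coefficients are $b_1=1$ and
\begin{equation}
b_n(\beta)=\frac1{n!}\int\sum_{\mathcal H}\prod_{I\in\mathcal H}\left(e^{-\beta W_{|I|}(\rr_I)}-1\right)\ed\rr_2\cdots\ed\rr_n,\label{eq:mayer}
\end{equation}
where $\mathcal H$ runs over the connected hypergraphs on $\{1,\dots,n\}$. All configuration integrals below likewise keep $\rr_1$ fixed. The integrand is the Ursell function. It equals $e^{-\beta E_n}$ plus a polynomial in the Boltzmann factors of proper subsets of the particles.

Eliminating $z$ between $\beta p=\sum b_nz^n$ and $\rho=\sum nb_nz^n$ gives the virial coefficients. One has $B_{m+1}=-mb_{m+1}$ plus a polynomial in $b_2,\dots,b_m$. Every monomial of $B_{m+1}$ has weight $m$ if $b_n$ is given weight $n-1$. Up to trivial terms,
\begin{equation}
\phi=\rho(\log\rho-1+c\log\beta)+\sum_{m\ge1}\frac{B_{m+1}(\beta)}m\rho^{m+1}.\label{eq:virial}
\end{equation}

Through \eqref{eq:RV} and \eqref{eq:RN}, the curvatures become power series in $\rho$. An identity between curvatures will mean that their coefficients agree on some interval of temperatures. By Lemma \ref{lem:mayer} below, they then agree at all temperatures. The proofs do not require the series to converge.

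For pair potentials with $E_n\ge-\mathrm{const}\cdot n$, the series \eqref{eq:virial} does converge at low density, and it represents the free energy as an analytic function of $(\beta,\rho)$ \cite{Ruelle,PU}. Whenever this is so, identities of series are equivalent, by analytic continuation, to identities between the actual curvatures on any nonempty open subset of the gas phase. By the gas phase we mean the connected region of stable states, including the dilute ones, on which $\phi$ is analytic.

\begin{theorem}\label{thm:flat}
Consider an admissible gas.

\textup{(a)} $R_N=0$ if and only if, for every $n$, $E_n\in\{0,+\infty\}$ almost everywhere.

\textup{(b)} Assume that $c\ge1$, or that there are only pair forces. Then $R_V=0$ if and only if every $W_k$ vanishes almost everywhere.
\end{theorem}

For point particles, part (b) covers all admissible forces when $d\ge2$, and pair forces when $d=1$. We need three lemmas.

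\begin{lemma}\label{lem:mayer}
Each $B_n$ is holomorphic for $\operatorname{Re}\beta>0$. As $\beta\to0^+$, it has a finite limit that depends only on the hard core. If $h(\rr)=\min(1,|\rr|^{-s})$ with $s>d$, then $B_{m+1}(1+i\omega)=O(|\omega|^{md/s})$ as $\omega\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $0<\operatorname{Re}\beta\le M$, $L\ge\max(1,|\beta|)$, and $h_L=\min(1,Lh)$. For numbers $h_e\in[0,1]$ one has $\min(1,L\prod h_e)\le\prod\min(1,Lh_e)$. Since $W_k$ is bounded below, this and \eqref{eq:adm} give
\[
\left|e^{-\beta W_k}-1\right|\le C\min(1,L|W_k|)\le C'\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}h_L(\rr_i-\rr_j),
\]
with constants that depend on $M$ and $k$ but not on $L$.

Insert this bound in \eqref{eq:mayer}. Each resulting product is indexed by a connected multigraph on $\{1,\dots,n\}$. As $h_L\le1$, we may discard the factors outside a spanning tree. The integrand is therefore dominated by a function whose integral is a constant times $(\int h_L)^{n-1}$.

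Holomorphy and the existence of the limit follow by dominated convergence. In that limit each Boltzmann factor $e^{-\beta E_k}$ tends to the indicator of $\{E_k<\infty\}$. For the given $h$, $\int h_L$ is proportional to $L^{d/s}$, and the last claim follows by counting weights.
\end{proof}

The next lemma gives, for every order, the triangular structure that Rodrigo and Vega \cite{RV} observed. Let $D=\beta\,\ed/\ed\beta$ and
\[
Q_m(X)=X^2+(2m+1)X-cm(m+1).
\]
This polynomial has one negative root and one positive root, which we denote by $\lambda_m$.

\begin{lemma}\label{lem:series}
For $m\ge1$, the coefficient of $\rho^{m-1}$ in $R_V$ and that of $\rho^m$ in $R_N$ are, respectively,
\begin{equation}
-\frac1{2c}Q_m(D)B_{m+1}+\cdots,\qquad -\frac1cD(D+m)B_{m+1}+\cdots.\label{eq:tri}
\end{equation}
The omitted terms depend only on $B_2,\dots,B_m$ and their derivatives. In $R_V$ they vanish if these coefficients vanish, and in $R_N$ they vanish if these coefficients are constant. Moreover, $R_V=0$ if and only if $cY=x^2$.
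\end{lemma}

\begin{proof}
From \eqref{eq:virial}, with all sums over $m\ge1$,
\begin{gather*}
\beta x=c+\sum\frac{m+1}mDB_{m+1}\,\rho^m,\qquad \beta y=-\sum DB_{m+1}\,\rho^{m+1},\\
\beta^2Y=\Big[c-\sum\frac1mD(D-1)B_{m+1}\,\rho^m\Big]\Big[1+\sum(m+1)B_{m+1}\,\rho^m\Big].
\end{gather*}
Hence $\Theta=\beta^2(Y-x^2/c)$ has no constant term, and its coefficients are $\Theta_m=-Q_m(D)B_{m+1}/m+\cdots$. In particular,
\begin{equation}
\Theta_2=-\tfrac12Q_2(D)B_3-2B_2\,D(D-1)B_2-\frac4c(DB_2)^2.\label{eq:theta2}
\end{equation}

Now $\{Y,x\}=\{\beta^{-2}\Theta,x\}$. Its coefficient of $\rho^{m-1}$ is $cm\beta^{-4}\Theta_m$, plus terms that involve only $B_2,\dots,B_m$ and are linear in $\Theta_1,\dots,\Theta_{m-1}$ and their derivatives. Dividing by $2Y^2=2c^2\beta^{-4}+O(\rho)$ gives the first formula. It also shows, by induction on $m$, that $R_V=0$ if and only if $\Theta=0$.

In $\{\rho^2Y,y\}$, the coefficient $B_{m+1}$ first appears at order $\rho^{m+2}$, through
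\[
\left\{c\beta^{-2}\rho^2,\,-\beta^{-1}DB_{m+1}\,\rho^{m+1}\right\}=2c\beta^{-4}\rho^{m+2}D(D+m)B_{m+1}.
\]
All other terms up to this order contain a derivative of one of $B_2,\dots,B_m$. Equation \eqref{eq:RN} gives the second formula.
\end{proof}

The last lemma limits the effect of a single potential at low temperature.

\begin{lemma}\label{lem:growth}
Let $E\ge0$ and $W$ be measurable functions, possibly taking the value $+\infty$, with $W$ bounded below and $\min(1,|W|)$ integrable. Suppose that
\[
J(\beta)=\int e^{-\beta E}\left(e^{-\beta W}-1\right)
\]
grows at most polynomially as $\beta\to+\infty$. Then $E+W\ge0$ almost everywhere, and $J(\beta)=o(\beta)$.
\end{lemma}

\begin{proof}
Where $E+W\ge0$, the integrand is at most $\min(1,\beta|W|)$ in absolute value. Since $\min(1/\beta,|W|)$ decreases to zero, this region contributes $o(\beta)$ by dominated convergence. Where $E+W<0$, the integrand is at least $e^{\beta|E+W|}-1$. If that region had positive measure, $J$ would grow exponentially.
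\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
(a) If every $E_n$ takes only the values $0$ and $+\infty$, the virial coefficients are constant. Then $y=0$ and $R_N=0$.

Conversely, let $R_N=0$. If $B_2,\dots,B_m$ are constant, Lemma \ref{lem:series} gives $B_{m+1}=a+a'\beta^{-m}$, and Lemma \ref{lem:mayer} forces $a'=0$. By induction all the $B_n$, and hence all the $b_n$, are constant.

Suppose that $E_k\in\{0,+\infty\}$ almost everywhere for all $k<n$. The only term of the $n$th Ursell function that depends on $\beta$ is then $e^{-\beta E_n}$. Therefore
\[
0=b_n(1)-2b_n(2)+b_n(3)=\frac1{n!}\int e^{-E_n}\left(1-e^{-E_n}\right)^2,
\]
so $E_n\in\{0,+\infty\}$ almost everywhere. This completes the induction on $n$.

(b) The ideal gas has $cY=x^2$, so $R_V=0$. Conversely, suppose that $R_V=0$, and that $W_{m+1}$ is the first potential that does not vanish almost everywhere. Then $B_2=\dots=B_m=0$, and
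\[
B_{m+1}=\frac m{(m+1)!}\int\left(1-e^{-\beta W_{m+1}}\right).
\]
By Lemma \ref{lem:series}, $Q_m(D)B_{m+1}=0$. Lemma \ref{lem:mayer} excludes the negative root, so $B_{m+1}=A\beta^{\lambda_m}$. Lemma \ref{lem:growth}, with $E=0$, shows that $W_{m+1}\ge0$, hence $A>0$, and that $\lambda_m<1$. Consequently
\[
0<Q_m(1)=(m+1)(2-cm).
\]
Under either hypothesis of (b), we thus have $m=1$.

Write $\lambda=\lambda_1$, so that $2c=\lambda(\lambda+3)$ and $B_2=A\beta^\lambda$. By \eqref{eq:theta2}, the condition $\Theta_2=0$ reads
\[
Q_2(D)B_3=-\frac{4\lambda(\lambda+1)^2}{\lambda+3}A^2\beta^{2\lambda}.
\]
Since $Q_2(2\lambda)=\lambda(\lambda+1)>0$, both roots of $Q_2$ are smaller than $2\lambda$. Whatever the integration constants,
\begin{equation}
B_3\sim-\frac{4(\lambda+1)}{\lambda+3}A^2\beta^{2\lambda}\qquad(\beta\to+\infty).\label{eq:B3}
\end{equation}
For $c=3/2$ this is the coefficient found by Rodrigo and Vega \cite{RV}.

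On the other hand, $B_3=4b_2^2-2b_3$ and \eqref{eq:mayer} give
\begin{equation}
3B_3=\int\prod_{1\le i<j\le3}\left(1-e^{-\beta W_2(\rr_i,\rr_j)}\right)-J,\qquad J=\int e^{-\beta E}\left(e^{-\beta W_3}-1\right),\label{eq:B3micro}
\end{equation}
where $E$ is the sum of the three pair energies. Because $W_2\ge0$, the first integral lies between $0$ and $4B_2^2$.

If there are only pair forces, then $J=0$ and $B_3\ge0$, which contradicts \eqref{eq:B3}. In general, \eqref{eq:B3} and \eqref{eq:B3micro} show that $J$ grows at most polynomially. Lemma \ref{lem:growth} then gives $J=o(\beta)$, so that $\liminf_{\beta\to\infty}B_3/\beta\ge0$. But $c\ge1$ implies $Q_1(1/2)=7/4-2c<0$, that is, $2\lambda>1$. This again contradicts \eqref{eq:B3}.
\end{proof}

We point out that part (b) is a consequence of statistical mechanics: thermodynamic stability and a convergent virial series do not imply it. To see this, fix $A>0$ and $\lambda=\lambda_1$, and put $w=A\beta^\lambda\rho$. Define $G(w)\ge1$ and $Z(w)$ by
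\begin{equation}
w=\frac{G(G-1)}2\left(\frac{2G+\lambda+1}{\lambda+3}\right)^{\lambda},\qquad
Z=\frac{2(\lambda+2)G^2+(1-\lambda)G+\lambda+1}{2(\lambda+3)G}.\label{eq:closed}
\end{equation}
On $G\ge1$, the first expression increases from $0$ to $\infty$ with positive derivative. So $G$ and $Z$ are analytic for $w\ge0$, and both equal $1$ at $w=0$. The identities
\[
\frac{\ed\log w}{\ed G}=\frac{2(\lambda+2)G^2-\lambda-1}{G(G-1)(2G+\lambda+1)},\qquad G-Z=\frac{(G-1)(2G+\lambda+1)}{2(\lambda+3)G}
\]
show that $w\,\ed Z/\ed w=G-Z$. The fluid
\[
\phi=\rho\left[\log\rho-1+c\log\beta+\int_0^w\frac{Z(w')-1}{w'}\,\ed w'\right]
\]
therefore has $\beta p=\rho Z$, $\rho\phi_{\rho\rho}=G$, $\beta x=c+\lambda(G-1)$, and
\[
-\frac{\beta^2\phi_{\beta\beta}}\rho=c+\lambda(Z-1)-\lambda^2(G-Z)=\frac{[c+\lambda(G-1)]^2}{cG}.
\]
The last equality follows from \eqref{eq:closed} and $2c=\lambda(\lambda+3)$. Thus the fluid is stable for all $\beta,\rho>0$, and it satisfies $cY=x^2$, so that $R_V=0$.

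Its virial series converges near $\rho=0$, with $B_2=A\beta^\lambda$ and $B_n\propto B_2^{n-1}$. For $c=3/2$ this is the all-orders solution conjectured by Rodrigo and Vega \cite{RV}. By Theorem \ref{thm:flat}, it is the free energy of no admissible gas, even with many-body forces.

\section{Does curvature determine the equation of state?}\label{sec:unique}

Theorem \ref{thm:flat} compares a gas with the ideal gas or with a hard-core gas. The same lemmas allow us to compare two arbitrary gases.

\begin{theorem}\label{thm:unique}
Two admissible gases in $\mathbb R^d$ with the same $c$ have identical virial coefficients at all temperatures in each of the following cases.

\textup{(a)} They have the same $R_V$, and both satisfy \eqref{eq:adm} with $h(\rr)=\min(1,|\rr|^{-s})$, where $s>d$ and
\begin{equation}
s\ge\frac d{\sqrt{1+c}-1}.\label{eq:decay}
\end{equation}

\textup{(b)} They have the same $R_N$ and the same hard core.

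\textup{(c)} They have the same $R_V$ and the same $R_N$.
\end{theorem}

\begin{proof}
Suppose that $B_2,\dots,B_m$ agree for the two gases, and let $\delta$ be the difference of their coefficients $B_{m+1}$. We must show that $\delta=0$. The omitted terms in \eqref{eq:tri} are the same for both gases, and $\delta$ is bounded as $\beta\to0^+$. So equality of $R_V$ gives $\delta=A\beta^{\lambda_m}$, and equality of $R_N$ gives $\delta=\mathrm{const}$.

In case (c) both hold, and $\delta=0$. In case (b) the constant is the limit of $\delta$ as $\beta\to0^+$, which is zero by Lemma \ref{lem:mayer}.

In case (a), put $\sigma=d/s$. The identity $\delta=A\beta^{\lambda_m}$ extends holomorphically to $\operatorname{Re}\beta>0$, and Lemma \ref{lem:mayer} gives $|A|\,|1+i\omega|^{\lambda_m}=O(|\omega|^{m\sigma})$. Condition \eqref{eq:decay} says that $\sigma^2+2\sigma\le c$. Hence
\[
Q_m(m\sigma)=m\left[m(\sigma^2+2\sigma-c)+\sigma-c\right]<0.
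\]
Thus $m\sigma<\lambda_m$, and $A=0$.
\end{proof}

For a monatomic gas in three dimensions, \eqref{eq:decay} reads $s\ge2+\sqrt{10}$. This includes the $r^{-6}$ tail of van der Waals forces, and in particular the Lennard-Jones potential. For stable pair potentials with this decay, the values of $R_V$ on any open set of dilute states fix the equation of state of the gas phase. Case (c), with one of the two gases taken to be ideal, recovers the two-curvature characterization of Rodrigo and Vega \cite{RV}.

\section{Concluding Remarks}\label{sec:end}

What zero curvature says about interactions depends on the class of systems considered. Among all simple fluids, the negative result of Garc\'ia-Ariza, Montesinos, and Torres del Castillo persists even when both metrics are required to be flat. Theorem \ref{thm:double} lists the exceptions, and one of them is a lattice gas. Among classical gases with integrable forces, the zero-curvature part of Ruppeiner's conjecture is true for his original metric at constant volume. For the metric at constant particle number, the exceptions are exactly the hard-core gases.

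Three limitations should be kept in mind. Theorems \ref{thm:flat} and \ref{thm:unique} assume classical statistics and a constant ideal heat capacity. Theorem \ref{thm:flat}(b) does not cover many-body forces between point particles in one dimension; there, Theorem \ref{thm:unique}(a) gives the same conclusion for $s\ge2+\sqrt6$, and we have not treated slower decay. Lastly, our results do not address the interpretation of the sign of the curvature, or its relation to the correlation volume near a critical point.

\end{document}
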